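\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tv}{d_{\mathrm{TV}}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\bq}{\bar q}

\title{\bf Sharp limit laws for uniform temporal trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The uniform temporal tree $\cT_{n,p}$ is formed by the decreasing paths with labels below $p$ in an infinite $n$-ary tree with independent uniform edge labels. Atamanchuk, Devroye and Lugosi proved that, for fixed $p$, the variable $|\cT_{n,p}|/e^{np}$ has an exponential limit law. We show that the total variation distance between $|\cT_{n,p}|$ and a geometric variable of mean $e^{np}$ has exact order $\min(1,np)^2/n$ for all $n$ and $p$, and we find the asymptotic constant. We also prove a local limit theorem on the whole support: the ratio of the two point probabilities at $k=xe^{np}$ is $\exp(-\frac{\pi^2x}{6n}-\frac{\log^2x}{2n})+o(1)$, uniformly in $k$. For the height we obtain the asymptotic distribution of the bounded fluctuations around $enp-\frac32\log(np)$, which settles a case left open by Chen. Finally, the whole tree is close in total variation to a random recursive tree of the same size if and only if $e^{np}=o(n^2)$.
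\end{abstract}

\tableofcontents

\section{Introduction}

When the edges of a network carry time stamps, a message or an infection can only use them in chronological order. The set of vertices it reaches is then described by monotone paths. In sparse random graphs with random time stamps these paths locally form a tree (see \cite{BKL,BLP}), and this led Atamanchuk, Devroye and Lugosi \cite{ADL} to study the following model.

Give the edges of the rooted infinite complete $n$-ary tree $T_n$ independent labels, uniform on $[0,1]$. Each non-root vertex inherits the label of the edge to its parent, and the root receives the label $p\in(0,1]$. The \emph{uniform temporal tree} $\cT_{n,p}$ consists of the vertices reached from the root along a path with decreasing labels. Its expected size is $e^{np}$. Up to reversing the order of the labels, this is also the set of accessible vertices in the accessibility percolation of Nowak and Krug \cite{NK}.

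The main theorem of \cite{ADL} says that, for fixed $p$ and $n\to\infty$, the variable $|\cT_{n,p}|/e^{np}$ converges in law to a standard exponential. It also gives the joint limit of the sizes of a fixed number of subtrees of the root. Our aim is to replace these statements by sharp approximations that hold for all values of the parameters, and then to describe the height and the tree itself.

The approximating object is the \emph{Yule tree} $\cY_t$. Its root has label $t$, and the labels of the children of a vertex with label $r$ form a unit-rate Poisson process on $[0,r]$, independently for different vertices. We use two classical facts (see \cite{Pittel,AF}). First, the size of $\cY_t$ is geometric:
\[
\prob(|\cY_t|=k)=e^{-t}(1-e^{-t})^{k-1},\qquad k\ge1 .
\]
Second, given its size, $\cY_t$ with its vertices numbered by decreasing label is a uniform random recursive tree. This is the tree in which each new vertex is attached to a uniformly chosen earlier one.

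Section \ref{sec:results} states the results and relates them to earlier work. The remaining sections contain the proofs.

\section{Results}\label{sec:results}

We write $\tv$ for the total variation distance between the laws of two random objects. The letter $C$ denotes an absolute constant whose value may change from line to line. Limits are taken along arbitrary sequences of pairs $(n,p)$, so $p$ may depend on $n$. Note that $np\to\infty$ forces $n\to\infty$.

We start with the point probabilities of the size. For $k\ge1$ put
\[
R_k=\frac{\prob(|\cT_{n,p}|=k)}{e^{-np}(1-e^{-np})^{k-1}},\qquad x=ke^{-np}.
\]

\begin{theorem}\label{thm:local}
(i) For all $n\ge1$, $p\in(0,1]$ and $k\ge1$,
\[
R_k\le C\qquad\text{and}\qquad |R_k-1|\le C\,\frac{1+x+\log^2x}{n}.
\]
(ii) As $np\to\infty$,
\[
\sup_{k\ge1}\left|R_k-\exp\left(-\frac{\pi^2x}{6n}-\frac{\log^2x}{2n}\right)\right|\to0 .
\]
In particular, $R_k\to1$ if and only if $x+\log^2x=o(n)$.
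\end{theorem}

Part (ii) shows that neither $x$ nor $\log^2x$ can be dropped from (i). The next theorem shows that the order $1/n$ is exact as well. Define
\[
\chi(x)=\int_1^\infty\frac{\log\theta}{\theta(\theta-1)^2}\Big(2\theta-1-(\theta-1)x-\theta^2e^{-(\theta-1)x}\Big)\,d\theta,\qquad x>0 .
\]

\begin{theorem}\label{thm:tv}
For all $n\ge1$ and $p\in(0,1]$,
\[
\frac{\min(1,np)^2}{72\,n}\le\tv\big(|\cT_{n,p}|,|\cY_{np}|\big)\le C\,\frac{\min(1,np)^2}{n}.
\]
Moreover, as $np\to\infty$,
\[
n\,\tv\big(|\cT_{n,p}|,|\cY_{np}|\big)\to\frac12\int_0^\infty|\chi(x)|e^{-x}\,dx .
\]
\end{theorem}

Thus the exponential limit law of \cite{ADL} holds whenever $np\to\infty$, with an error $O(1/n+e^{-np})$ in the distribution function.

We turn to the distribution of mass at the root. Order the children of the root by decreasing label, and let $\mathbf N_m$ be the vector of the sizes of the first $m$ subtrees in $\cT_{n,p}$. A missing child contributes a zero. Define $\mathbf Y_m$ in the same way for $\cY_{np}$.

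\begin{theorem}\label{thm:root}
For all $n,m\ge1$ and $p\in(0,1]$,
\[
\tv(\mathbf N_m,\mathbf Y_m)\le C\,\frac{\min(m,np)}{n}.
\]
As $n\to\infty$, this distance tends to zero if and only if $\min(m,np)=o(n)$.
\end{theorem}

\begin{remark}
For fixed $m$, the limit of $e^{-np}\mathbf Y_m$ is the vector $(E_iU_1\cdots U_i)_{i\le m}$ found in \cite{ADL}, with independent exponentials $E_i$ and uniforms $U_i$. Its entries have means $2^{-i}$. By Fatou's lemma, the rest of the tree has expected size at most $(2^{-m}+o(1))e^{np}$ in both models. Hence, if one divides by the actual size instead of its mean, the subtree sizes have the same stick-breaking limit as in a random recursive tree.
\end{remark}

These three theorems are proved in Section \ref{sec:size}. The argument has two ingredients.
\begin{enumerate}
\item The generating function of the size satisfies a \emph{linear} first-order equation. Solving it along the flow of the Yule process gives an exact formula for the error of the geometric approximation.
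\item The size of a single branch has nonincreasing point probabilities on $\{1,2,\dots\}$. This provides enough smoothing to estimate the error coefficient by coefficient.
\end{enumerate}

Our next result is about the height $H_{n,p}$ of $\cT_{n,p}$. The first order $enp$ appears in \cite{RZ} for $p=1$ and in \cite{ADL} for fixed $p$. Chen \cite{Chen} proved that $H_{n,1}=en-(\frac32+o(1))\log n$ in probability, and left open the probability of reaching the critical generation $en-\frac32\log n$. Write $H(\cY_t)$ for the height of $\cY_t$.

\begin{theorem}\label{thm:height}
For all $n\ge2$, $p\in(0,1]$ and $k\ge0$,
\[
\prob\big(H(\cY_{np})\ge k\big)\le\prob(H_{n,p}\ge k)\le\frac{n}{n-1}\,\prob\big(H(\cY_{np})\ge k\big).
\]
There is a random variable $Z$ with values in $(0,\infty)$ such that, as $np\to\infty$,
\[
\sup_{k\ge0}\Big|\prob(H_{n,p}<k)-\ex\exp\big(-Z\,e^{-(k-enp+\frac32\log(np))}\big)\Big|\to0 .
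\]
\end{theorem}

In particular, $H_{n,p}-enp+\frac32\log(np)$ is tight. The new part of this theorem is the comparison. The asymptotics for the Yule tree come from A\"id\'ekon's theorem \cite{Aid}, whose use for this tree is noted in \cite{AF,Itoh}. The proof is in Section \ref{sec:height}.

Finally, \cite{ADL} asks whether $\cT_{n,p}$, given its size, is a random recursive tree, and observes that this fails for $p=1$. We find the exact threshold. Let $\cR_{n,p}$ be a uniform random recursive tree whose number of vertices is distributed as $|\cT_{n,p}|$. Regard both as unlabelled rooted trees.

\begin{theorem}\label{thm:rrt}
For $p<1$,
\[
\tv(\cT_{n,p},\cR_{n,p})\le\frac{e^{np/2}}{n\sqrt{1-p}} .
\]
As $n\to\infty$ with $p\in(0,1]$, the distance tends to $0$ if and only if $e^{np}/n^2\to0$, and it tends to $1$ if and only if $e^{np}/n^2\to\infty$.
\end{theorem}

This is proved in Section \ref{sec:rrt}. So the size and the height follow the Yule tree for every $p$, while the full shape does so only up to $np=2\log n$.

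For random temporal graphs, couplings of reachable sets with random recursive trees are given in \cite{BKL,BLP}. Exponential limit laws for the number of accessible paths of full length, in a tree and in the hypercube, are due to Berestycki, Brunet and Shi \cite{BBS}. Our starting recursion \eqref{eq:rec} is of the kind used in \cite{NK,BBS,Chen}.

\section{The generating function}\label{sec:gf}

From now on we multiply all labels by $n$. They are then uniform on $[0,n]$, and the root has label $t=np$. We suppress $n$ from the notation and write
\[
N_t=|\cT_{n,t/n}|,\qquad Y_t=|\cY_t|,\qquad q=e^{-t},\qquad \bq=1-q .
\]
Fix a child of the root of $T_n$, and let $X_t$ be the number of vertices of the temporal tree in its branch. If the child has label $r<t$, then $X_t$ is distributed as $N_r$. Otherwise $X_t=0$. Hence $F_t(s)=\ex s^{N_t}$ and $G_t(s)=\ex s^{X_t}$ satisfy
\begin{equation}\label{eq:rec}
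F_t=sG_t^n,\qquad G_t=1-\frac1n\int_0^t(1-F_r)\,dr,\qquad 0\le t\le n .
\end{equation}
By induction, their coefficients are polynomials in $t$. Set
\[
A_t=G_t^n,\qquad D_t=G_t^{n-1},\qquad B_t=\frac{1-F_t}{1-s}=\sum_{j\ge0}b_js^j,\qquad b_j=\prob(N_t>j).
\]
By \eqref{eq:rec},
\begin{equation}\label{eq:dt}
\partial_tF_t=-sD_t(1-F_t).
\end{equation}
For the Yule tree, put $\psi_t(s)=q/(1-\bq s)$ and $\phi_t(s)=s\psi_t(s)=\ex s^{Y_t}$. Direct computation gives
\begin{equation}\label{eq:yule}
\begin{gathered}
\phi_r\circ\phi_{t-r}=\phi_t,\qquad \psi_{t-r}\cdot(\psi_r\circ\phi_{t-r})=\psi_t,\qquad \partial_t\phi_t=-\phi_t(1-\phi_t),\\
1-\phi_t=e^t(1-s)\psi_t,\qquad 1/\phi_t-1=e^t(1/s-1).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:exact}
Let $J_r(s)=s(1-s)(1-F_r(s))D_r(s)$. Then, as power series in $s$,
\begin{align}
G_t+ns\,\partial_sG_t&=(1-p+ps)B_t,\label{eq:ode}\\
\phi_t-F_t&=\frac1n\int_0^tr\,J_r\circ\phi_{t-r}\,dr .\label{eq:duh}
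\end{align}
\end{lemma}

\begin{proof}
Let
\[
K_t=(1-s)(G_t+ns\,\partial_sG_t)-\Big(1-\frac tn(1-s)\Big)(1-F_t).
\]
Then $K_0=0$. Use $n\,\partial_tG_t=F_t-1$, then $\partial_sF_t=D_t(G_t+ns\,\partial_sG_t)$ and \eqref{eq:dt}, to get
\[
\partial_tK_t=s(1-s)\,\partial_sF_t+\Big(1-\frac tn(1-s)\Big)\partial_tF_t=sD_tK_t .
\]
Because of the factor $s$, the coefficients of $K_t$ vanish one after the other. This proves \eqref{eq:ode}. It also shows that the middle expression is zero, that is,
\[
\partial_tF_t+s(1-s)\,\partial_sF_t=\frac tn(1-s)\,\partial_tF_t=-\frac tnJ_t .
\]
By \eqref{eq:yule}, the derivative of $F_r\circ\phi_{t-r}$ in $r$ is therefore $-\frac rnJ_r\circ\phi_{t-r}$. Integrating from $0$ to $t$ gives \eqref{eq:duh}.
\end{proof}

Let $\beta_j=(1-p)b_j+pb_{j-1}$, with $b_{-1}=0$. Multiplying \eqref{eq:ode} by $G_t^{m-1}$ and comparing coefficients gives, for $m\ge1$,
\begin{equation}\label{eq:power}
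(nj+m)\,[s^j]G_t^m=m\sum_{i=0}^j\beta_{j-i}\,[s^i]G_t^{m-1}.
\end{equation}
For $m=1$ this says that
\begin{equation}\label{eq:branch}
\prob(X_t=j)=\frac{\beta_j}{nj+1}.
\end{equation}
These probabilities are nonincreasing for $j\ge1$, and they are at most $1/(nj)$. Since $\prob(X_t\ge1)=t/n$, we get
\begin{equation}\label{eq:branchtail}
\prob(X_t>j)\ge\frac{t-1-\log j}{n},\qquad j\ge1 .
\end{equation}
We combine this with the elementary inequality
\begin{equation}\label{eq:elem}
(1-v/n)^{n-1}\le e^{1-v-v^2/(4n)},\qquad 0\le v\le n,\quad n\ge2 .
\end{equation}
For $m=n$, identity \eqref{eq:power} reads
\begin{equation}\label{eq:bias}
k\,\prob(N_t=k)=[s^{k-1}]\,(1-p+ps)D_tB_t .
\end{equation}

For a power series $f=\sum f_js^j$ write $\|f\|_\rho=\sum|f_j|\rho^j$. This norm is submultiplicative, and $\|f\circ\phi_u\|_\rho\le\|f\|_{\phi_u(\rho)}$ within the radius of convergence of $\phi_u$. The radius suited to the first $k$ coefficients is $\rho_k=k/((k+1)\bq)$, for which
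\begin{equation}\label{eq:rho}
\psi_t(\rho_k)=(k+1)q\qquad\text{and}\qquad \bq^{-i}\le e\rho_k^i\quad(0\le i\le k).
\end{equation}
The next two lemmas are proved in the Appendix.

\begin{lemma}\label{lem:crude}
For $0\le s<1/\bq$ we have $F_t(s)\le\phi_t(s)$ and $D_t(s)\le e\psi_t(s)$. Also $\ex N_t^2\le2e^{2t}$, and for all $j\ge0$,
\[
b_j,\ \beta_j\le C\bq^j,\qquad [s^j]A_t,\ [s^j]D_t\le Cq\bq^j .
\]
\end{lemma}

\begin{lemma}\label{lem:smooth}
Let $n\ge2$, $0<r\le n$ and $0<z<1/(1-e^{-r})$, and put $w=\psi_r(z)$. Then
\[
\|(1-s)D_r\|_z\le
\begin{cases}
C\sqrt{we^{-r}}&\text{if }z\le1,\\
Czw\,e^{-r/4}&\text{if }z>1\text{ and }w\le2^n .
\end{cases}
\]
\end{lemma}

\section{The size}\label{sec:size}

\begin{proof}[Proof of Theorem \ref{thm:tv}]
Lemma \ref{lem:smooth} with $z=w=1$ gives
\begin{equation}\label{eq:J}
\|J_r\circ\phi_{t-r}\|_1\le\|J_r\|_1\le Ce^{-r/2}.
\end{equation}
For $n=1$ this is trivial, since then $r\le1$. As $\tv(N_t,Y_t)=\frac12\|\phi_t-F_t\|_1$, the upper bound follows from \eqref{eq:duh}.

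For the lower bound, choose $s\in(0,1)$ with $\phi_t(s)=1/2$. Then $z=\phi_{t-r}(s)$ solves $\phi_r(z)=1/2$, so $z=1/(1+e^{-r})$. For $r\le\tau:=\min(1,t)$ we have
\[
z(1-z)\ge\tfrac16,\qquad 1-F_r(z)\ge\tfrac12,\qquad D_r(z)\ge(1-r/n)^{n-1}\ge1-r .
\]
The integrand in \eqref{eq:duh} is nonnegative for all $r$. Hence
\[
\tv(N_t,Y_t)\ge\phi_t(s)-F_t(s)\ge\frac1{12n}\int_0^\tau r(1-r)\,dr\ge\frac{\tau^2}{72n}.
\]

Now let $t\to\infty$ and fix $r>0$. The upper bound gives $\|F_r-\phi_r\|_1\to0$, and $\|sD_r-F_r\|_1\le\|1-G_r\|_1\le2r/n$. Therefore
\[
\big\|J_r\circ\phi_{t-r}-(1-\phi_{t-r})(1-\phi_t)\phi_t\big\|_1\to0 .
\]
Identify a series $\sum_{k\ge1}f_ks^k$ with the step function $x\mapsto e^tf_{\lceil xe^t\rceil}$. This is an isometry from $\|\cdot\|_1$ into $L^1(0,\infty)$.

The series $(1-\phi_{t-r})(1-\phi_t)\phi_t$ is a signed sum of four laws, each that of a sum of at most three independent geometric variables. Their step functions converge pointwise to the densities of the corresponding sums of exponentials, with rates $1$ and $\theta=e^r$. By Scheff\'e's lemma they also converge in $L^1$. So $J_r\circ\phi_{t-r}$ converges in $L^1$ to the function with Laplace transform $\lambda^2/((\lambda+\theta)(\lambda+1)^2)$. By partial fractions, this function is
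\[
e^{-x}\,\frac{(\theta-1)x-(2\theta-1)+\theta^2e^{-(\theta-1)x}}{(\theta-1)^2}.
\]
By \eqref{eq:J} we may apply dominated convergence in \eqref{eq:duh}. Since $r\,dr=\theta^{-1}\log\theta\,d\theta$, we find that $n(F_t-\phi_t)$ converges in $L^1$ to $\chi(x)e^{-x}$.
\end{proof}

To pass to point probabilities, we show that the ratios $R_k$ almost satisfy a convolution equation. Put $S_j=b_j/\bq^j$. By Lemma \ref{lem:crude}, all $R_k$ and $S_j$ are at most $C$.

\begin{lemma}\label{lem:conv}
For every $k\ge1$, with $x=kq$,
\[
R_k=\frac1k\sum_{j=0}^{k-1}R_{j+1}S_{k-1-j}+\eta_k,\qquad
|\eta_k|\le\frac Cn\cdot\begin{cases}1+|\log x|&\text{if }t\ge1,\\ 1+x&\text{if }t<1.\end{cases}
\]
\end{lemma}

\begin{proof}
The series $\Gamma=\int_0^t(B_r-1)\,dr$ has nonnegative coefficients. By \eqref{eq:rec}, we have $1-p+ps=G_t+(1-s)\Gamma/n$. So \eqref{eq:bias} becomes
\[
k\,\prob(N_t=k)=[s^{k-1}]A_tB_t+\frac1n[s^{k-1}](1-F_t)D_t\Gamma .
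\]
Divide by $kq\bq^{k-1}$. The first term gives the sum in the statement. For the second, let $\rho=\rho_k$. The bound on the coefficients of $D_t$, together with \eqref{eq:rho} and $F_t(\rho)\le\phi_t(\rho)=x/\bq$, gives
\[
|\eta_k|\le\frac{C}{nk}\,(1+x/\bq)\,\Gamma(\rho).
\]
For $r\le t$ we have $1-(1-e^{-r})\rho\ge(1+x(e^{t-r}-1))/(k+1)$. Applying Lemma \ref{lem:crude} to $B_r$, we obtain
\[
\Gamma(\rho)\le Ck\int_0^t\frac{dv}{1+x(e^v-1)}\le Ck\min\Big(t,\frac{\log x}{x-1}\Big),
\]
where the last fraction is read as $1$ at $x=1$. Use the first entry of the minimum when $t<1$, and the second when $t\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}(i)]
We already know that $R_k\le C$, so we may assume $n\ge2$ and $x\le n$. Let $\rho=\rho_k$ and $\omega=\psi_t(\rho)\in[x,2x]$. The coefficients of $A_t-\psi_t$ are $q\bq^j(R_{j+1}-1)$, and those of $qB_t-\psi_t$ are $q\bq^j(S_j-1)$. By Lemma \ref{lem:conv} and \eqref{eq:rho},
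\[
|R_k-1|\le\frac Cx\big(\|A_t-\psi_t\|_\rho+\|qB_t-\psi_t\|_\rho\big)+|\eta_k| .
\]
It is thus enough to bound both norms by $C\omega(1+\omega+\log^2\omega)/n$.

Divide \eqref{eq:duh} by $s$ and by $e^t(1-s)$, respectively, and use \eqref{eq:yule}:
\begin{align*}
\psi_t-A_t&=\frac1n\int_0^tr\,\psi_{t-r}\cdot\big[(1-s)(1-F_r)D_r\big]\circ\phi_{t-r}\,dr,\\
qB_t-\psi_t&=\frac1n\int_0^tre^{-r}\,\psi_{t-r}\cdot\big[s(1-F_r)D_r\big]\circ\phi_{t-r}\,dr .
\end{align*}
Put $z=\phi_{t-r}(\rho)$ and $w=\psi_r(z)$. Then $z<1/(1-e^{-r})$ and $\psi_{t-r}(\rho)\,w=\omega$. By Lemma \ref{lem:crude}, $\|1-F_r\|_z\le1+\rho\omega$ and $D_r(z)\le ew$. Hence
\begin{align*}
\|A_t-\psi_t\|_\rho&\le\frac{\omega(1+\rho\omega)}n\int_0^tr\,\frac{\|(1-s)D_r\|_z}{w}\,dr,\\
\|qB_t-\psi_t\|_\rho&\le\frac{e\omega(1+\rho\omega)}n\int_0^tre^{-r}z\,dr .
\end{align*}

Suppose that $\rho\le1$. Then $z\le1$, $\rho\omega\le1$ and $w\ge\max(\omega,e^{-r})$. The second integral is at most $1$. By Lemma \ref{lem:smooth}, the first is at most
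\[
C\int_0^\infty r\min\big(1,\sqrt{e^{-r}/\omega}\big)\,dr\le C(1+\log^2\omega).
\]

Suppose that $\rho>1$. Then $z>1$, $\rho\omega>1$ and $w\le\omega\le2n\le2^n$. Also $rz\le r/(1-e^{-r})\le1+r$. By Lemma \ref{lem:smooth}, both integrals are at most
\[
C\int_0^t(1+r)e^{-r/4}\,dr\le C\bq\le C/\rho .
\]
So both norms are at most $C\omega^2/n$.
\end{proof}

The constant $\gamma=\pi^2/6$ enters through the next lemma, whose proof is in the Appendix.

\begin{lemma}\label{lem:pole}
Let $t\to\infty$, and let $s\in(1,1/\bq)$ vary so that $\psi_t(s)\to\infty$. Then
\[
\frac1{F_t(s)}=\frac1{\phi_t(s)}+\frac{\gamma+o(1)}n .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:local}(ii)]
Take any sequence of triples $(n,t,k)$ with $t\to\infty$. Passing to a subsequence, we may assume that $x/n\to\xi\in[0,\infty]$ and $\log^2x/n\to\kappa\in[0,\infty]$. We must show that $R_k\to e^{-\gamma\xi-\kappa/2}$. If $\xi=\kappa=0$, this is part (i). Three cases remain.

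\medskip\noindent\emph{Case 1: $\xi=0$ and $\kappa>0$.}
Here $x\to0$. Put $L=\log(1/x)=t-\log k$, and let $M$ have generating function $(1-p+ps)D_t$. By Lemma \ref{lem:crude}, $1-b_j\le Cjq$. So \eqref{eq:bias} and $\bq^{k-1}\to1$ give
\[
R_k=(1+o(1))\,\prob(M<k)/x .
\]
If $\kappa=\infty$, then \eqref{eq:branchtail} and \eqref{eq:elem} give
\[
\prob(M<k)\le\prob(X_t\le k)^{n-1}\le e^2x\,e^{-(L-1)^2/(4n)}=o(x),
\]
as required.

Let $\kappa<\infty$. We may assume that $k$ is constant or tends to infinity. Fix $\lambda>0$ and put $s=e^{-\lambda/k}$. Since $0\le1-\beta_j\le Cjq$ for $j\ge1$, formula \eqref{eq:branch} gives
\begin{align*}
n(1-G_t(s))=t-\sum_{j\ge1}\frac{\beta_js^j}{j+1/n}&=t+\log(1-s)+O\Big(\frac q{1-s}+\frac1n\Big)\\
&=L+\log(k(1-s))+o(1).
\end{align*}
Also $L=O(\sqrt n)$ and $p(1-s)\le\lambda(L+\log k)/(nk)\to0$. Hence
\[
\frac1x\,\ex e^{-\lambda M/k}=\frac{e^{-\kappa/2}+o(1)}{k(1-e^{-\lambda/k})}.
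\]
The function $1/(k(1-e^{-\lambda/k}))$ is the Laplace transform of the measure with mass $1/k$ at each of $0,1/k,2/k,\dots$. If $k\to\infty$, it tends to the transform of Lebesgue measure. In both situations, the continuity theorem for Laplace transforms of measures \cite[Section XIII.1]{Feller} gives $\prob(M<k)/x\to e^{-\kappa/2}$.

\medskip\noindent\emph{Case 2: $\xi=\infty$.}
Now $\psi_t(\rho_k)\to\infty$, so $\rho_k>1$, and Lemma \ref{lem:pole} gives $D_t(\rho_k)\le F_t(\rho_k)\le Cn$ eventually. By \eqref{eq:bias}, \eqref{eq:rho} and $\beta_j\le C\bq^j$,
\[
k\,\prob(N_t=k)\le C\bq^{k-1}D_t(\rho_k).
\]
Thus $R_k\le Cn/x\to0$.

\medskip\noindent\emph{Case 3: $0<\xi<\infty$.}
Here $\kappa=0$. Let $K=n/q$, so that $k/K\to\xi$, and define the uniformly bounded sequences
\[
\epsilon_j=R_{j+1}-e^{-\gamma j/K},\qquad \epsilon'_j=S_j-e^{-\gamma j/K}.
\]
Fix $\lambda>0$ and put $s=e^{-\lambda/K}/\bq$. Then $s\to1$ and $\psi_t(s)\sim n/\lambda$. Lemma \ref{lem:pole} yields
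\[
\frac1K\sum_{j\ge0}R_{j+1}e^{-\lambda j/K}=\frac{A_t(s)}n\to\frac1{\lambda+\gamma}.
\]
So the bounded functions $u\mapsto\epsilon_{\lfloor Ku\rfloor}$ have Laplace transforms tending to zero. Their integrals against any fixed function in $L^1(0,\infty)$ therefore tend to zero. Since $S_j=\sum_{i\ge0}q\bq^iR_{j+i+1}$, we have
\begin{equation}\label{eq:shift}
\epsilon'_j=\sum_{i\ge0}q\bq^i\epsilon_{j+i}+O(1/n).
\end{equation}
For fixed $h>0$, the shifts $i>hK$ carry total weight at most $e^{-hn}$. Hence the same weak convergence holds for $\epsilon'$.

It remains to make the convergence pointwise. For $u>0$ define the bounded upper semicontinuous function
\[
\sigma(u)=\lim_{h\downarrow0}\ \limsup\ \max_{|j/K-u|\le h}|\epsilon_j| ,
\]
where the $\limsup$ is along our sequence. By \eqref{eq:shift}, $\sigma$ also bounds the corresponding quantity for $\epsilon'$. By part (i), $\sigma(u)\le Cu$.

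Let $l/K\to u>0$ and apply Lemma \ref{lem:conv} at the index $l$. The error $\eta_l$ tends to zero, and so do the terms that are linear in $\epsilon$ or $\epsilon'$, by weak convergence. What is left is
\[
\epsilon_{l-1}=\frac1l\sum_{j=0}^{l-1}\epsilon_j\,\epsilon'_{l-1-j}+o(1).
\]
By Fatou's lemma for bounded functions,
\[
\sigma(u)\le\frac1u\int_0^u\sigma(v)\,\sigma(u-v)\,dv .
\]
If $\sigma(u)\le(Cu)^m/m!$ for all $u$, this inequality gives $\sigma(u)\le(Cu)^{2m}/(2m)!$ for all $u$, with the same $C$. Starting from $m=1$ and iterating, we get $\sigma\equiv0$. Thus $R_k\to e^{-\gamma\xi}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:root}]
Write the labels of the children of the root as $t-\tau_1>t-\tau_2>\cdots$. In the temporal tree, the $\tau_i$ are those order statistics of $n$ uniform points of $[0,n]$ that lie below $t$. In the Yule tree, they are the points of a unit-rate Poisson process that lie below $t$.

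We first couple the labels, using a likelihood ratio bound in the spirit of \cite{DF}. For $m<n$, the ratio of the two densities of $(\tau_1,\dots,\tau_m)$, before truncation at $t$, is
\[
\frac{n!}{(n-m)!\,n^m}\Big(1-\frac{\tau_m}n\Big)^{n-m}e^{\tau_m},\qquad\tau_m\le n .
\]
It is largest at $\tau_m=m$. Since $j!\,e^j/j^{j+1/2}$ decreases in $j$, the maximum is at most $\sqrt{n/(n-m)}$. So the first $m$ labels can be coupled with failure probability at most $1-\sqrt{1-m/n}\le m/n$.

Alternatively, all the labels can be coupled with failure probability at most $p$. Indeed, given their number they are uniform in both trees, and $\tv(\mathrm{Bin}(n,p),\mathrm{Poisson}(np))\le p$ by \cite{BH}.

Given the labels, the subtrees are independent. By Theorem \ref{thm:tv}, each pair of sizes can be coupled with failure probability at most $C/n$. The expected number of pairs to be coupled is at most $\min(m,t)$. This proves the upper bound.

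If $\min(m,t)$ is not $o(n)$, then along a subsequence we can choose $j\le\min(m,t)/2$ with $j/n\to a>0$. The variable $(\tau_j-j)/\sqrt j$ is asymptotically centred normal, with variance $1-a$ in the temporal tree and $1$ in the Yule tree. In both trees, by Theorem \ref{thm:tv}, the logarithm of the $j$-th subtree size differs from $t-\tau_j$ by a tight random variable. So the laws of the $j$-th entries stay apart in total variation.
\end{proof}

\section{The height}\label{sec:height}

\begin{proof}[Proof of Theorem \ref{thm:height}]
Let $h_k(t)=\prob(H_{n,t/n}\ge k)$ and $h_k^*(t)=\prob(H(\cY_t)\ge k)$. Then $h_0=h_0^*=1$. Conditioning on the first generation gives, for $t\le n$,
\[
h_{k+1}(t)=\Psi_n\Big(\int_0^th_k\Big),\qquad h^*_{k+1}(t)=\Psi\Big(\int_0^th_k^*\Big),
\]
where $\Psi_n(u)=1-(1-u/n)^n$ and $\Psi(u)=1-e^{-u}$. Put $a=1-1/n$. For $0\le u\le n$,
\[
\Psi(u)\le\Psi_n(u)\le\Psi(au)/a .
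\]
The second inequality follows by integrating $\Psi_n'(u)=(1-u/n)^{n-1}\le e^{-au}$. If $ah_k\le h_k^*\le h_k$ on $[0,n]$, then
\[
ah_{k+1}(t)\le\Psi\Big(a\int_0^th_k\Big)\le h_{k+1}^*(t)\le\Psi\Big(\int_0^th_k\Big)\le h_{k+1}(t).
\]
The comparison follows by induction. In particular, $|h_k-h_k^*|\le1/n$, so it remains to treat $\cY_t$.

We use Theorem 1.1 of \cite{Aid}. It concerns a supercritical non-lattice branching random walk $V$, possibly with infinitely many children per particle. With sums over the first generation, assume that
\[
\ex\sum e^{-V}=1,\qquad\ex\sum Ve^{-V}=0,\qquad\ex\sum V^2e^{-V}<\infty .
\]
Assume also that $W=\sum e^{-V}$ and $\tilde W=\sum V_+e^{-V}$ satisfy $\ex W\log_+^2W<\infty$ and $\ex\tilde W\log_+\tilde W<\infty$. Then there is $C^*\in(0,\infty)$ such that, for each real $y$,
\[
\prob\Big(\min_{|v|=k}V(v)\ge\tfrac32\log k+y\Big)\to\ex\exp(-C^*e^yD_\infty)\qquad\text{as }k\to\infty .
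\]
Here $D_\infty$ is the limit of the derivative martingale, which is finite and positive on survival.

Let $S$ be the branching random walk whose displacements form a unit-rate Poisson process on $(0,\infty)$. Then $\cY_t$ consists of the vertices with $S(v)\le t$. Put $V(v)=eS(v)-|v|$, where $|v|$ is the depth of $v$. For measurable $f$,
\[
\ex\sum f(V)e^{-V}=\ex f(E-1),
\]
with $E$ a standard exponential. This gives the first three conditions. The variables $W$ and $\tilde W$ have finite variance by Campbell's formula, and survival is certain.

Now $H(\cY_t)<k$ exactly when $\min_{|v|=k}V(v)>et-k$. If $k=et-\frac32\log t+y$ with $y$ bounded, then
\[
et-k=\tfrac32\log k-y-\tfrac32+o(1).
\]
This proves the claim for bounded $y$, with $Z=e^{-3/2}C^*D_\infty$. The limit is a continuous distribution function of $y$, so monotonicity makes the convergence uniform in $k$.
\end{proof}

\section{The comparison with random recursive trees}\label{sec:rrt}

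\begin{proof}[Proof of Theorem \ref{thm:rrt}]
We bound the relative entropy $\KL$ for the upper bound, and count leaves for the lower bound. We use that the expected number of non-root vertices with label in $dr$ is
\[
\sum_{k\ge1}\frac{(t-r)^{k-1}}{(k-1)!}\,dr=e^{t-r}\,dr .
\]

A vertex with label $r$ has $\mathrm{Bin}(n,r/n)$ children in the temporal tree and $\mathrm{Poisson}(r)$ children in the Yule tree. Given their number, the labels of the children have the same law in both. By \cite[Theorem 1]{KHJ},
\[
\KL\big(\mathrm{Bin}(n,r/n)\,\big\|\,\mathrm{Poisson}(r)\big)\le\frac{(r/n)^2}{1-r/n}.
\]
The chain rule, applied generation by generation to the labelled trees, gives
\[
\KL(\cT_{n,p}\,\|\,\cY_t)\le\frac1{(1-p)n^2}\Big(t^2+\int_0^tr^2e^{t-r}\,dr\Big)\le\frac{2e^t}{(1-p)n^2}.
\]
Forgetting the labels does not increase relative entropy. Given its size, $\cY_t$ has the shape of a random recursive tree. So, for the unlabelled trees, the chain rule gives
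\[
\KL(\cT_{n,p}\,\|\,\cY_t)=\KL(N_t\,\|\,Y_t)+\KL(\cT_{n,p}\,\|\,\cR_{n,p}),
\]
and the last term obeys the same bound.

Pinsker's inequality $\tv\le\sqrt{\KL/2}$ now gives the stated estimate. If $e^t/n^2$ is bounded, then $p\to0$, and the Bretagnolle--Huber inequality $\tv\le\sqrt{1-e^{-\KL}}$ keeps the distance away from $1$.

For the lower bound, let $L_t$ be the number of vertices of $\cT_{n,p}$ without children. A vertex with label $r$ has no children with probability $h(r)=(1-r/n)^n$. Put
\[
\alpha=\int_0^ne^{-r}h(r)\,dr,\qquad Z_t=L_t-\alpha N_t .
\]
Since $0\le n(e^{-r}-(1-r/n)_+^n)\le r^2e^{-r}$, dominated convergence gives
\[
n\Big(\frac12-\alpha\Big)\to\int_0^\infty\frac{r^2}2e^{-2r}\,dr=\frac18 .
\]
Also, because $h$ is decreasing,
\[
\ex Z_t=h(t)+\int_0^th(r)e^{t-r}\,dr-\alpha e^t=h(t)-\int_t^nh(r)e^{t-r}\,dr\in[0,1].
\]
Write $Z_t=I-\alpha+W$, where $I$ indicates that the root has no children and $W$ is the sum of the $n$ independent contributions of the branches. Then $IW=0$ and $\ex W=\int_0^t\ex Z_r\,dr\ge0$, so $\operatorname{Cov}(I,W)\le0$. Moreover, $\operatorname{Var}W\le\int_0^t\ex Z_r^2\,dr$. Thus
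\[
\ex Z_t^2\le2+\int_0^t\ex Z_r^2\,dr .
\]
These moments are bounded on $[0,n]$ by Lemma \ref{lem:crude}, so Gronwall's inequality gives $\ex Z_t^2\le2e^t$.

For a tree $T$, let $f(T)$ be $e^{-t/2}$ times the difference between its number of childless vertices and $|T|/2$. In a random recursive tree with $k\ge3$ vertices, that number has mean $k/2$ and variance $k/12$ \cite{NH}. Including the cases $k=1,2$, we get $\ex f(\cR_{n,p})\ge0$ and $\ex f(\cR_{n,p})^2\le1$. On the other hand,
\[
f(\cT_{n,p})=e^{-t/2}Z_t-\frac{(1+o(1))\,e^{t/2}}{8n}\cdot\frac{N_t}{e^t}.
\]

If $e^t/n^2\to\infty$, then $f(\cT_{n,p})\to-\infty$ in probability by Theorem \ref{thm:tv}, so the distance tends to $1$. If $e^t/n^2\to c\in(0,\infty)$, then $f(\cT_{n,p})$ is bounded in $L^2$ and its mean tends to $-\sqrt c/8$. By uniform integrability, the distance cannot tend to $0$. Both equivalences follow by passing to subsequences.
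\end{proof}

\section{Appendix}

\subsection*{Proof of Lemma \ref{lem:crude}}

We have $J_r=s(1-s)^2B_rD_r$ and $1-\phi_{t-r}=e^{t-r}(1-s)\psi_{t-r}$. By \eqref{eq:duh}, the series $(\phi_t-F_t)/(1-s)^2$ therefore has nonnegative coefficients. Its coefficient of $s^{j-1}$ is $\ex(j-Y_t)_+-\ex(j-N_t)_+$. Since $N_t$ and $Y_t$ have the same mean,
\begin{equation}\label{eq:cx}
\sum_{i\ge j}b_i=\ex(N_t-j)_+\le\ex(Y_t-j)_+=\bq^j/q,\qquad j\ge0 .
\end{equation}
Thus $N_t$ is smaller than $Y_t$ in the convex order. This gives $F_t(s)\le\phi_t(s)$ and $\ex N_t^2\le2e^{2t}$. Since $\psi_t(s)\ge q\ge e^{-n}$, it follows that
\begin{equation}\label{eq:Gm}
G_t(s)^m\le\psi_t(s)^{m/n}\le e^{n-m}\psi_t(s),\qquad0\le m\le n .
\end{equation}

Let $l=\lfloor1/q\rfloor$, so that $lq\ge1/2$ and $\bq^{-(l-1)}\le e$. For $j<l$ we have $b_j\le1\le e\bq^j$. For $j\ge l$, monotonicity and \eqref{eq:cx} give $lb_j\le\bq^{j-l+1}/q$. So $b_j\le2e\bq^j$ for all $j$. As $p/\bq\le(1+t)/n\le2$, we also have $\beta_j\le C\bq^j$.

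Finally, let $m\in\{n-1,n\}$ with $m\ge1$. By \eqref{eq:power}, \eqref{eq:rho} and \eqref{eq:Gm},
\[
(j+1)\,[s^j]G_t^m\le C\bq^j\,G_t(\rho_{j+1})^{m-1}\le C(j+2)\,q\bq^j .
\]
In the remaining case $n=1$, $m=0$, we have $D_t=1\le eq$. \qed

\subsection*{Proof of Lemma \ref{lem:smooth}}

We use Khintchine's representation of a monotone law as a mixture of uniform laws. Let $g_j=\prob(X_r=j)$ and $y=\min(z,1)$. By \eqref{eq:branch}, the sequence $(g_jy^j)_{j\ge1}$ is nonincreasing. Hence
\[
G_r(zs)=Q(s)+\sum_{l\ge1}\pi_lU_l(s),\qquad U_l(s)=\frac{s+\dots+s^l}l,
\]
where $\pi_l=l(g_ly^l-g_{l+1}y^{l+1})\ge0$ and $Q$ has nonnegative coefficients.

Put $V_0=0$ and $V_j=(Q+\sum_{l\le j}\pi_lU_l)^{n-1}$ for $j\ge1$, and let $\mu_j=V_j(1)$. Since $\sum_{l>j}\pi_l\ge\sum_{i>j}g_iy^i$,
\begin{equation}\label{eq:mu}
\mu_j\le\Big(G_r(z)-\sum_{i>j}g_iy^i\Big)^{n-1}.
\end{equation}
For $j\ge2$, the difference $V_j-V_{j-1}$ is $U_j$ times a series with nonnegative coefficients, and $\|(1-s)U_j\|_1=2/j$. So
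\[
\|(1-s)(V_j-V_{j-1})\|_1\le\frac2j(\mu_j-\mu_{j-1}),
\]
and this is trivially true for $j=1$ as well. The series $V_j$ converge to $D_r(zs)$ in $\|\cdot\|_1$. Summing by parts and writing $1-zs=(1-z)+z(1-s)$, we get
\begin{equation}\label{eq:sm}
\|(1-s)D_r\|_z=\|(1-zs)D_r(zs)\|_1\le|1-z|\,D_r(z)+2z\sum_{j\ge1}\frac{\mu_j}{j(j+1)} .
\end{equation}

Let $z\le1$. By \eqref{eq:mu}, \eqref{eq:branchtail} and \eqref{eq:elem},
\[
\mu_j\le\prob(X_r\le j)^{n-1}\le e^2je^{-r}.
\]
Also $\mu_j\le D_r(z)\le ew$. Taking the geometric mean gives $\mu_j\le C\sqrt{jwe^{-r}}$. Finally, $e^{-r}/w=1-(1-e^{-r})z$ lies in $[1-z,1]$, so $(1-z)w\le\sqrt{we^{-r}}$. Now apply \eqref{eq:sm}.

Let $z>1$ and $w\le2^n$. Then $G_r(z)\le w^{1/n}\le2$ and $D_r(z)\le w$. By \eqref{eq:mu} and \eqref{eq:branchtail},
\[
\mu_j\le w\exp\Big(-\frac{n-1}{2n}(r-1-\log j)_+\Big)\le w\,(eje^{-r})^{1/4}.
\]
Since $z-1<ze^{-r}$, the claim again follows from \eqref{eq:sm}. \qed

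\subsection*{Proof of Lemma \ref{lem:pole}}

By Lemma \ref{lem:crude}, $F_r(s)$ is bounded for $r\le t$, so \eqref{eq:rec} and \eqref{eq:dt} hold at the point $s$. We omit this argument below. Equation \eqref{eq:dt} can be written as $\partial_r(1/F_r-1)=(1/F_r-1)/G_r$. Solving it and using \eqref{eq:yule}, we get
\begin{equation}\label{eq:clock}
\frac1{F_r}=\frac1{\phi_r}+\Big(1-\frac1{\phi_r}\Big)(1-e^{-\delta_r}),\qquad\delta_r=\int_0^r\Big(1-\frac1{G_u}\Big)\,du .
\end{equation}
For $0<v\le t$,
\[
0\le n\Big(1-\frac1{G_{t-v}}\Big)=n\big(1-A_{t-v}^{-1/n}\big)\le\log A_{t-v}\le\log\psi_{t-v}(1/\bq)\le-\log(1-e^{-v}).
\]
The right side has integral $\gamma$ over $(0,\infty)$. Hence $0\le\delta_r\le\gamma/n$ for all $r\le t$.

Fix $v>0$. Since $\phi_t\to\infty$, we have $1/\phi_{t-v}-1=e^{-v}(1/\phi_t-1)\to-e^{-v}$. By \eqref{eq:clock} and $s\to1$, it follows that $A_{t-v}\to1/(1-e^{-v})$. So $n(1-1/G_{t-v})\to-\log(1-e^{-v})$. Dominated convergence gives $n\delta_t\to\gamma$, and the lemma follows from \eqref{eq:clock} with $r=t$. \qed

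\begin{thebibliography}{99}

\bibitem{AF} L. Addario-Berry and K. Ford. Poisson--Dirichlet branching random walks. \emph{Ann. Appl. Probab.} 23 (2013), 283--307.

\bibitem{Aid} E. A\"id\'ekon. Convergence in law of the minimum of a branching random walk. \emph{Ann. Probab.} 41 (2013), 1362--1426.

\bibitem{ADL} C. Atamanchuk, L. Devroye and G. Lugosi. Uniform temporal trees. arXiv:2501.13044, 2025.

\bibitem{BH} A. D. Barbour and P. Hall. On the rate of Poisson convergence. \emph{Math. Proc. Cambridge Philos. Soc.} 95 (1984), 473--480.

\bibitem{BBS} J. Berestycki, \'E. Brunet and Z. Shi. The number of accessible paths in the hypercube. \emph{Bernoulli} 22 (2016), 653--680.

\bibitem{BKL} N. Broutin, N. Kam\v{c}ev and G. Lugosi. Increasing paths in random temporal graphs. \emph{Ann. Appl. Probab.} 34 (2024).

\bibitem{BLP} S. Burova, G. Lugosi and G. Perarnau. The temporal stochastic block model. arXiv:2606.09488, 2026.

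\bibitem{Chen} X. Chen. Increasing paths on $N$-ary trees. arXiv:1403.0843, 2014.

\bibitem{DF} P. Diaconis and D. Freedman. A dozen de Finetti-style results in search of a theory. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 23 (1987), 397--423.

\bibitem{Feller} W. Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd edition. Wiley, 1971.

\bibitem{Itoh} Y. Itoh. Continuum cascade model: branching random walk for traveling wave. arXiv:1507.04379, 2015.

\bibitem{KHJ} I. Kontoyiannis, P. Harremo\"es and O. Johnson. Entropy and the law of small numbers. \emph{IEEE Trans. Inform. Theory} 51 (2005), 466--472.

\bibitem{NH} D. Najock and C. C. Heyde. On the number of terminal vertices in certain random trees with an application to stemma construction in philology. \emph{J. Appl. Probab.} 19 (1982), 675--680.

\bibitem{NK} S. Nowak and J. Krug. Accessibility percolation on $n$-trees. \emph{Europhys. Lett.} 101 (2013), 66004.

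\bibitem{Pittel} B. Pittel. Note on the heights of random recursive trees and random $m$-ary search trees. \emph{Random Structures Algorithms} 5 (1994), 337--347.

\bibitem{RZ} M. I. Roberts and L. Z. Zhao. Increasing paths in regular trees. \emph{Electron. Commun. Probab.} 18 (2013).

\end{thebibliography}

\end{document}
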